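\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bq}{\mathbb{Q}}
\newcommand{\apl}{A_{PL}}
\newcommand{\ata}{A\otimes A}
\newcommand{\qi}{\xrightarrow{\ \simeq\ }}
\newcommand{\iq}{\xleftarrow{\ \simeq\ }}

\title{The rational model of the two-point configuration space by orthogonalisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a $1$-connected Poincar\'e duality model of a closed simply connected $n$-manifold $M$. Cordova Bulens proved that the inclusion $F(M,2)\hookrightarrow M\times M$ is modelled by $\ata\to\ata/(\Delta)$ if $n$ is even, and by a version of this map twisted by a class in $H^{n-2}(M;\bq)$ if $n$ is odd. We give a short proof of both statements at once. We make the generators of a relative Sullivan model orthogonal to the kernel of the multiplication $\ata\to A$, and then send all of them but the first to zero. No dgmodule model of $F(M,2)$ is required.
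\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed simply connected manifold of dimension $n\geq 2$, not necessarily smooth or triangulated. Removing the diagonal from $M\times M$ gives the configuration space
\[F(M,2)=\{(p,q)\in M\times M : p\neq q\}.\]
The problem is to describe the inclusion $F(M,2)\hookrightarrow M\times M$ by a map of commutative differential graded algebras (CDGAs), starting from a Poincar\'e duality model $A$ of $M$ and its diagonal class $\Delta\in\ata$.

For $2$-connected $M$, Lambrechts and Stanley \cite{LS04} obtained the model $\ata/(\Delta)$. Cordova Bulens \cite{CB} removed the $2$-connectivity hypothesis. He showed that the same model is correct for $n$ \emph{even}, and that for $n$ \emph{odd} one member of an explicit family $C(x)$, $x\in H^{n-2}(M;\bq)$, is a model. We give a simpler proof of his result (Theorem \ref{T:main} and Corollary \ref{C:x}).

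The proof in \cite{CB} rests on the main theorem of \cite{LS08b}, a dgmodule model of configuration spaces obtained from Lefschetz duality at the cochain level. That equivalence is lifted to a module map, which is then shown to be multiplicative, separately for each parity of $n$. Idrissi \cite{I19} and Campos and Willwacher \cite{CW} later found models for any number of points, for smooth $M$ and over $\mathbb R$, using graph complexes and integrals over compactified configuration spaces. The introduction of \cite{I26} surveys the present state of the related invariance problem.

Our argument needs neither a dgmodule model, nor a lifting, nor a check of multiplicativity. Let $E=\ata\otimes\Lambda Z$ be a relative Sullivan model of the inclusion, and let $K$ be the kernel of the multiplication $\ata\to A$. Elements of $K$ behave like compactly supported forms on $F(M,2)$, so elements of the ideal $KE$ can be integrated; this follows from excision (Section \ref{s:integral}). Subtracting an element of $\ata$ from each generator makes $Z$ orthogonal to $K$. By Stokes' formula $dZ$ is then orthogonal to $K$ too. Since $K^\perp=(\Delta)$ in $\ata$, this is what is needed for the algebra map that discards the generators to commute with $d$ (Section \ref{s:model}).

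Several ingredients come from earlier work. Lemma \ref{L:duality} is essentially in \cite{LS04}. The algebras $C(\xi)$ and the truncation used in Section \ref{s:class} are from \cite{CB}. So is the observation that only one product of generators has low enough degree to matter, which refines a degree argument of \cite{LS05}. We prove all that we use of these. Approaching configuration spaces through cochains relative to the diagonals goes back to \cite{BG} and is the basis of \cite{LS08b}. Orientations are extended over Sullivan extensions, for another purpose, in \cite{LS08a}. Our change of generators is in the spirit of the formality argument of \cite{FM} and of the normalisation of the propagator in \cite{CW}.

\section{Basic notions}

Coefficients are rational. We use the textbook theory of Sullivan models and of the functor $\apl$, as in \cite{FHT}. A CDGA map is a \emph{model} of a continuous map $f$ if it is joined to $\apl(f)$ by a zig-zag of quasi-isomorphisms of CDGA maps.

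\subsection{Poincar\'e duality CDGA}

Let $A$ be a $1$-connected Poincar\'e duality CDGA of formal dimension $n$. This means that $A$ is finite dimensional, $A^0=\bq$, $A^1=0$, and there is a linear form $\epsilon$, zero outside degree $n$ and on coboundaries, for which the pairing $\epsilon(ab)$ is non-degenerate. Hence $A^{n-1}=0$ and $A^n=\bq\,\omega$ with $\epsilon(\omega)=1$. If $\{a_i\}$ and $\{a_i^*\}$ are homogeneous bases with $\epsilon(a_ia_j^*)=\delta_{ij}$, the \emph{diagonal class} is $\Delta=\sum_i(-1)^{|a_i|}a_i\otimes a_i^*$. Set
\[P=\ata,\qquad K=\ker(\mu\colon P\to A),\qquad L=A^{<n}\otimes A,\qquad {\textstyle\int}=\epsilon\otimes\epsilon,\]
where $\mu$ is the multiplication. Note that $P^1=P^{2n-1}=0$. The pairing $\int pq$ on $P$ is non-degenerate, and $\perp$ refers to it.

\begin{lemma}\label{L:duality}
\textup{(i)} The element $\Delta$ is a cocycle, its annihilator is $K$, and $K^\perp$ is the ideal $(\Delta)$.

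\textup{(ii)} $P=(\Delta)\oplus L$ as complexes, and $H^i((\Delta))\cong H^{i-n}(A)$.
\end{lemma}

\begin{proof}
Evaluating on the basis elements $p=a_j^*\otimes a_l$ shows that $\int\Delta p=(-1)^n\epsilon(\mu(p))$. Thus $\int(d\Delta)p=\pm\int\Delta\,dp=0$ for all $p$, so $d\Delta=0$. We also get $\int\Delta pq=(-1)^n\epsilon(\mu(p)\mu(q))$. Letting $q$ vary, we see that the conditions $\Delta p=0$, $p\in(\Delta)^\perp$ and $\mu(p)=0$ are equivalent. This gives (i), as $P$ is finite dimensional.

Since $P=K\oplus(1\otimes A)$, the map $a\mapsto\Delta(1\otimes a)$ is a bijection $A\to(\Delta)$, and it commutes with $d$ up to sign. Moreover $\Delta(1\otimes a)\equiv(-1)^n\omega\otimes a$ modulo $L$, and $L$ is a subcomplex because $A^{n-1}=0$. This gives (ii).
\end{proof}

\subsection{The mapping cone and the algebras $C(\xi)$}\label{s:cone}

We recall the algebras in which the theorem is stated. Let $C(\Delta^!)$ be the mapping cone of the map $\Delta^!\colon s^{-n}A\to P$, $s^{-n}a\mapsto\Delta(1\otimes a)$. Writing $t=ss^{-n}1$, it is the $P$-dgmodule
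\[C(\Delta^!)=P\oplus At,\qquad |t|=n-1,\qquad Kt=0,\qquad dt=\Delta.\]
Here $A=P/K$ acts on $t$, and likewise on $\Delta$. For $n$ even, $C(\Delta^!)$ is the quotient of the CDGA $P\otimes\Lambda t$ by the differential ideal $Kt$. It is therefore a CDGA with $t^2=0$; this is its \emph{semi-trivial} structure.

For a differential ideal $I\subset A$, the submodule $I\Delta\oplus It$ is the cone of an isomorphism, so it is acyclic. Taking $I=A^n$, $A^+$ and $A$ in turn gives quotient maps
\begin{equation}\label{E:quotients}
C(\Delta^!)\qi C\qi B\qi P/(\Delta),
\end{equation}
where
\[C=C(\Delta^!)/C(\Delta^!)^{\geq 2n-1}\qquad\text{and}\qquad B=P/(\Delta)^{>n}\ \oplus\ \bq\,t.\]

Let $\xi\in P^{2n-2}$, with $\xi=0$ if $n$ is even. As $P^+\xi=0$ in $C$, there is a unique $P$-bilinear product on $C$ with unit $1$ and $t^2=\xi$. By bilinearity, the CDGA axioms need only be checked on the generator $t$. Commutativity holds because $|t|$ is even or $\xi=0$. Associativity and the Leibniz rule are equations in degrees $\geq 2n-1$, where $C$ vanishes. The resulting CDGA is the algebra $C(\xi)$ of \cite{CB}.

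The kernel of $C\to B$ lies in degrees $>n$, so it is annihilated by $t$ and is an ideal. We write $B(\xi)$ for the quotient CDGA. In it,
\[dt=\Delta,\qquad P^+t=0,\qquad t^2=\xi,\qquad B(\xi)^{\geq 2n-1}=0.\]
For $n$ even, all three maps in \eqref{E:quotients} are CDGA maps under $P$.

\section{An integral on a Sullivan model of $F(M,2)$}\label{s:integral}

From now on $A$ is a model of $M$. Write $X=M\times M$ and $F=F(M,2)$, and let $D\subset X$ be the diagonal. Represent the given equivalence by quasi-isomorphisms $A\leftarrow\hat A\to\apl(M)$, with $\hat A$ a minimal Sullivan algebra, and put $R=\hat A\otimes\hat A$. Then $R^0=\bq$ and $R^1=0$, and the K\"unneth theorem gives
\begin{equation}\label{E:kunneth}
P\iq R\qi\apl(X).
\end{equation}

Since $D$ is a retract of $X$, the sequences $0\to H^j(X,D)\to H^j(X)\to H^j(D)\to0$ are exact. By classical Poincar\'e--Lefschetz duality \cite[VIII.7]{Dold}, their linear duals are
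\begin{equation}\label{E:gysin}
0\to H^{i-n}(M)\to H^i(X)\to H^i(F)\to 0 .
\end{equation}
It follows that $R\to\apl(F)$ has a relative Sullivan model $m\colon R\otimes\Lambda Z\qi\apl(F)$ with
\begin{equation}\label{E:Z}
Z=\bq\,u\oplus Z^{\geq n},\qquad |u|=n-1,\qquad 0\neq[du]\in H^n(R).
\end{equation}
Indeed, first adjoin $u$ to kill the one-dimensional kernel of $H^n(R)\to H^n(F)$. In degrees $\leq n$ the algebra $R\otimes\Lambda u$ equals $R\oplus\bq\,u$. So $H(R\otimes\Lambda u)\to H(F)$ is onto, and is injective in degrees $\leq n$. Killing the remaining kernel in the usual way takes only generators of degree $\geq n$.

For an $R$-dgmodule $N$, write $N\otimes\Lambda Z$ for $N\otimes_R(R\otimes\Lambda Z)$. This functor preserves quasi-isomorphisms, because $R\otimes\Lambda Z$ is semifree over $R$ \cite[Lemma 14.1 and Proposition 6.7]{FHT}. In particular
\[P\longrightarrow E:=P\otimes\Lambda Z\]
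is a model of $F\hookrightarrow X$. The algebra $E$ contains the differential ideal $KE=K\otimes\Lambda Z$.

\begin{proposition}\label{P:integral}
There is a linear form $\lambda\colon KE\to\bq$, zero outside degree $2n$, such that $\lambda\circ d=0$ and $\lambda(k)=\int k$ for all $k\in K$.
\end{proposition}

\begin{proof}
It is enough to show that $K\to KE$ is injective in cohomology. For then $K\cap d(KE)=dK$, on which $\int$ vanishes, so we can extend $\int$ from $K$ by zero on $d(KE)$, and arbitrarily on a complement in degree $2n$.

The property ``$N\to N\otimes\Lambda Z$ is injective in cohomology'' is invariant under quasi-isomorphisms of $R$-dgmodules $N$. It holds for every differential ideal $N$ of $\apl(F)$, since $y\otimes w\mapsto y\,m(w)$ is then a retraction of complexes. And $K$ is quasi-isomorphic to such an ideal, that of the compactly supported forms:
\[K\iq\ker(R\to\hat A)\qi\apl(X,D)\iq\varinjlim_U\apl(X,U)\qi\varinjlim_U\apl(F,F\cap U).\]
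Here $U$ runs over the open neighbourhoods of $D$, and $\apl(X,Y)$ denotes the forms vanishing on $Y$. The first two maps come from \eqref{E:kunneth}, under which the multiplication $R\to\hat A$ is compatible with $\mu$ and with restriction to $D$. They are quasi-isomorphisms by the five lemma. So is the third, because $\varinjlim H^*(U)\cong H^*(D)$ for a compact neighbourhood retract $D$ in a manifold \cite[VIII.6]{Dold}. The fourth is excision.
\end{proof}

\section{Rational model of $F(M,2)$ in even and odd dimension}\label{s:model}

\begin{theorem}[Cordova Bulens \cite{CB}]\label{T:main}
Let $A$ be any $1$-connected Poincar\'e duality model of a closed simply connected $n$-manifold $M$.
\begin{itemize}
\item[(a)] For $n$ even, give $C(\Delta^!)$ its semi-trivial CDGA structure. Then $\ata\to C(\Delta^!)$ and $\ata\to\ata/(\Delta)$ are models of $F(M,2)\hookrightarrow M\times M$.
\item[(b)] For $n$ odd, $\ata\to C(\xi)$ is a model of $F(M,2)\hookrightarrow M\times M$ for some $\xi$ in $A^{n-2}\otimes\omega\subset(\ata)^{2n-2}$.
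\end{itemize}
In both cases $\ata$ is compared with $\apl(M\times M)$ through \eqref{E:kunneth}.
\end{theorem}

\begin{corollary}
If two closed simply connected manifolds of even dimension are rationally equivalent, so are their configuration spaces of two points.
\end{corollary}

\begin{proof}
Every closed simply connected manifold has a $1$-connected Poincar\'e duality model \cite[Theorem 1.1]{LS08a}, so (a) applies to both manifolds with the same $A$. The space $F(M,2)$ is simply connected, since it fibres over $M$ with simply connected fibre $M\setminus\{\mathrm{pt}\}$. Its Betti numbers are finite by \eqref{E:gysin}. Hence its model determines its rational homotopy type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Section \ref{s:cone}, it suffices to find $\xi\in A^{n-2}\otimes\omega$, zero if $n$ is even, and a CDGA quasi-isomorphism $\varphi\colon E\to B(\xi)$ under $P$.

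\medskip
\emph{Step 1: make the generators orthogonal to $K$.}
By Lemma \ref{L:duality}, $\int$ pairs $K$ and $L$ perfectly. So each homogeneous $e\in E$ determines a unique $\bar e\in L$, of the same degree, such that
\[\lambda(ke)={\textstyle\int}k\bar e\qquad\text{for all }k\in K.\]
Replace every $z\in Z$ by $z-\bar z$. The new elements still generate $E$ freely as a graded commutative $P$-algebra, and we again call them $Z$. The element $du\in P$ changes by a coboundary of $P$, so it is nonzero by \eqref{E:Z}. Now
\begin{equation}\label{E:orth}
\lambda(kz)=0\quad\text{and}\quad\lambda(k\,dz)=0\qquad\text{for all }k\in K,\ z\in Z.
\end{equation}
The first equation holds by construction. The second follows by applying $\lambda$ to $d(kz)=(dk)z\pm k\,dz$.

In particular $du\in(K^\perp)^n=\bq\,\Delta$. Rescale $u$ so that $du=\Delta$, and set
\[\xi=\overline{u^2}\in L^{2n-2}=A^{n-2}\otimes\omega.\]
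If $n$ is even then $u$ has odd degree, so $u^2=0$ and $\xi=0$.

\medskip
\emph{Step 2: discard the generators.}
Define a map of $P$-algebras
\[\varphi\colon E\to B(\xi),\qquad\varphi(u)=t,\qquad\varphi(Z^{\geq n})=0.\]
It commutes with $d$ on $P$ and on $u$. It remains to show that $\varphi(dz)=0$ for homogeneous $z\in Z^{\geq n}$. Since $B(\xi)^{\geq 2n-1}=0$, we may assume $n<|dz|\leq 2n-2$. By \eqref{E:Z}, the only product of generators that can occur in these degrees is $u^2$, so
\[dz=p+c\,u^2+w\qquad\text{with }p\in P,\quad c\in\bq,\quad w\in P^+u\oplus PZ^{\geq n}.\]
We have $\varphi(w)=0$, so $\varphi(dz)$ is the image of $p+c\,\xi$ in $B(\xi)$. For $k\in K$ we have $kw\in KZ$, so \eqref{E:orth} gives
\[0=\lambda(k\,dz)={\textstyle\int}k\,(p+c\,\xi).\]
Thus $p+c\,\xi$ lies in $K^\perp=(\Delta)$. Its degree exceeds $n$, so its image in $B(\xi)$ is zero.

\medskip
\emph{Step 3: count dimensions.}
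By \eqref{E:quotients} and Lemma \ref{L:duality}(ii), the map $H^i(P)\to H^i(B(\xi))$ is onto, with kernel isomorphic to $H^{i-n}(M)$. It factors through $H^i(\varphi)$, which is therefore onto. By \eqref{E:gysin},
\[\dim H^i(E)=\dim H^i(X)-\dim H^{i-n}(M)=\dim H^i(B(\xi)).\]
So $\varphi$ is a quasi-isomorphism. Altogether we have the commutative diagram of CDGAs
\[\xymatrix{
\apl(X)\ar[d] & R\ar[l]_-{\simeq}\ar[r]^-{\simeq}\ar[d] & P\ar@{=}[r]\ar[d] & P\ar@{=}[r]\ar[d] & P\ar[d]\\
\apl(F) & R\otimes\Lambda Z\ar[l]_-{\simeq}^-{m}\ar[r]^-{\simeq} & E\ar[r]^-{\simeq}_-{\varphi} & B(\xi) & C(\xi).\ar[l]_-{\simeq}
}\]
This is (b). For $n$ even, \eqref{E:quotients} extends the bottom row to $C(\Delta^!)$ and to $P/(\Delta)$, which is (a).
\end{proof}

\section{The class $x\in H^{n-2}(M;\bq)$}\label{s:class}

Let $n$ be odd. All elements of $A^{n-2}$ and of $P^{2n-2}$ are cocycles. For $x\in H^{n-2}(A)\cong H^{n-2}(M;\bq)$, the algebra $C(x)$ of \cite{CB} is $C(\xi')$, where $\xi'\in P^{2n-2}$ is any element with $[\xi']\equiv x\otimes[\omega]$ modulo the ideal $([\Delta])$ of $H(P)$.

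\begin{corollary}\label{C:x}
For $n$ odd, there is a class $x\in H^{n-2}(M;\bq)$ such that $\ata\to C(x)$ is a model of $F(M,2)\hookrightarrow M\times M$, whichever $\xi'$ is used to define $C(x)$.
\end{corollary}

\begin{proof}
Let $\xi=a\otimes\omega$ be given by Theorem \ref{T:main}(b), and put $x=[a]$. Then $\xi-\xi'\in(\Delta)+dP$. Since $2n-2>n$, this difference is a coboundary in $B$. Choose a complement $S$ of the cocycles in $B^{2n-3}$. The subcomplex $S\oplus dS$ is acyclic and contains $\xi-\xi'$. It is an ideal of both $B(\xi)$ and $B(\xi')$, because $B^0=\bq$, $B^1=0$ and $B^{\geq 2n-1}=0$. The two quotient CDGAs coincide. So $C(\xi)$ and $C(\xi')$ map quasi-isomorphically, under $P$, to the same CDGA.
\end{proof}

\section{Further questions}

The proof gives a formula for the twist. With $u$ normalised as in Step 1, we have $x=[a]$, where $a\in A^{n-2}$ is determined by
\[\epsilon(ba)=\lambda\big((b\otimes1-1\otimes b)\,u^2\big)\qquad\text{for all }b\in A^2.\]
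If $H^2(M;\bq)=0$ then $x=0$ by Poincar\'e duality. As $B(0)\to P/(\Delta)$ is a CDGA map for every $n$, this recovers the model of \cite{LS04}. Cordova Bulens conjectures that one can always take $x=0$, and \cite{I19} shows that the untwisted algebra is a real model of $F(M,2)$ when $M$ is smooth. That conjecture is not part of the theorem reproved here, and we do not address it. It would be interesting to deduce it from the formula above.

\begin{thebibliography}{99}

\bibitem{BG}
M.~Bendersky and S.~Gitler, \emph{The cohomology of certain function spaces}, Trans. Amer. Math. Soc. \textbf{326} (1991), 423--440.

\bibitem{CW}
R.~Campos and T.~Willwacher, \emph{A model for configuration spaces of points}, Algebr. Geom. Topol. \textbf{23} (2023), 2029--2106.

\bibitem{CB}
H.~Cordova Bulens, \emph{Rational model of the configuration space of two points in a simply connected closed manifold}, Proc. Amer. Math. Soc. \textbf{143} (2015), 5437--5453; arXiv:1505.06290.

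\bibitem{Dold}
A.~Dold, \emph{Lectures on algebraic topology}, Springer, 1972.

\bibitem{FHT}
Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Rational homotopy theory}, Graduate Texts in Mathematics, vol.~205, Springer, 2001.

\bibitem{FM}
M.~Fern\'andez and V.~Mu\~noz, \emph{Formality of Donaldson submanifolds}, Math. Z. \textbf{250} (2005), 149--175.

\bibitem{I19}
N.~Idrissi, \emph{The Lambrechts--Stanley model of configuration spaces}, Invent. Math. \textbf{216} (2019), 1--68.

\bibitem{I26}
N.~Idrissi, \emph{Homotopy invariance of configuration spaces I: Highly connected manifolds}, preprint (2026), arXiv:2612.11876.

\bibitem{LS04}
P.~Lambrechts and D.~Stanley, \emph{The rational homotopy type of configuration spaces of two points}, Ann. Inst. Fourier \textbf{54} (2004), 1029--1052.

\bibitem{LS05}
P.~Lambrechts and D.~Stanley, \emph{Algebraic models of Poincar\'e embeddings}, Algebr. Geom. Topol. \textbf{5} (2005), 135--182.

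\bibitem{LS08a}
P.~Lambrechts and D.~Stanley, \emph{Poincar\'e duality and commutative differential graded algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008), 495--509.

\bibitem{LS08b}
P.~Lambrechts and D.~Stanley, \emph{A remarkable DGmodule model for configuration spaces}, Algebr. Geom. Topol. \textbf{8} (2008), 1191--1222.

\end{thebibliography}

\end{document}
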